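\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}

\title{Energy conditions fix the conserved stress-energy tensor\\ of a nonminimally coupled scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stress-energy tensor of a classical scalar field coupled nonminimally to gravity has several inequivalent definitions, and the usual ones are either not conserved or violate the null energy condition. It is shown that these two requirements together remove the ambiguity. Among all smooth local expressions of any finite derivative order, exactly one tensor satisfies both, up to normalization and a cosmological term. It is defined in the Jordan frame and stays regular where the effective gravitational coupling changes sign. Every other conserved tensor has a null energy density that takes all real values at fixed field and field gradient. General covariance is derived rather than assumed. The classification extends to any number of scalars, and it shows that no conserved local tensor obeying the null energy condition can contain derivatives of the metric.
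\end{abstract}

\section{Introduction}

Scalar fields coupled explicitly to the curvature occur in models of inflation and dark energy, in the Higgs sector, and in most modifications of general relativity. The simplest example of such a nonminimal coupling (NMC) has the action\footnote{The conventions are those of Ref.~\cite{Wald}, with $\kappa=8\pi G$. The conformal value of the coupling is $\xi=1/6$.}
\be\label{action}
I=\int d^4x\sqrt{-g}\left[\frac{F}{2\kappa}R-\frac12\nabla^c\phi\nabla_c\phi-V(\phi)\right],\qquad F=1-\kappa\xi\phi^2 .
\ee
This theory admits negative energy fluxes and traversable wormholes \cite{BV,FR}.

Bellucci and Faraoni \cite{BF} observed that such statements depend on what is called the stress-energy tensor of $\phi$. They compared the conservation laws and energy densities of three definitions, found no decisive argument for any of them, and suggested that the difficulty reflects the nonlocalizability of gravitational energy.

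Other work has secured positivity or conservation separately. Santiago and Silbergleit \cite{SS} constructed a Jordan frame tensor with positive energy density and pointed out that it is not conserved. Chatterjee, Easson and Parikh \cite{CEP} kept the conserved tensor and modified the null energy condition (NEC). Moinuddin, Mukherjee, Saha and Singha Roy \cite{MMSR} derived a conserved tensor from the Einstein frame; it is the tensor of Callan, Coleman and Jackiw \cite{CCJ}, which violates the NEC. Recent research has concentrated on averaged or otherwise weakened energy conditions \cite{FO,FFKP,HKP}.

There is also a line of uniqueness theorems for conserved tensors. These restrict the number of derivatives \cite{Lovelock} or fix the scaling dimension \cite{NS,Curiel}, and a recent exclusion of a local graviton energy concerns quadratic polynomials of dimension four \cite{HBL}. Such hypotheses are restrictive for the theory (\ref{action}), since $\sqrt\kappa\,\phi$ is dimensionless and $\kappa$ supplies a length with which any number of derivatives can be added.

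Here no bound on the order, no scaling law and no polynomial form is imposed. We determine all local tensors that are conserved and obey the NEC on solutions. For the theory (\ref{action}) the answer, up to two constants, is
\be\label{Theta}
\Theta_{ab}=Z(\phi)\left(\nabla_a\phi\nabla_b\phi-\frac12 g_{ab}\nabla^c\phi\nabla_c\phi\right)-\cU(\phi)\,g_{ab},
\ee
where
\be\label{ZU}
Z=1+\kappa\xi(6\xi-1)\phi^2,\qquad \cU'=(1-\kappa\xi\phi^2)V'+4\kappa\xi\phi V .
\ee
The conservation of $\Theta_{ab}$ follows in one line from the standard wave equation of scalar-tensor gravity \cite{Wagoner,SS}, and for $\xi=1/6$, $V=0$ it is the ordinary canonical tensor. The main contribution of this paper is the proof that there is nothing else, for one field or for many.

The proof uses several existing ideas: the analysis of highest derivatives in divergence-free tensors \cite{Anderson}, the spinor description of the jets of Einstein metrics \cite{Penrose,AT}, and high frequency expansions \cite{Isaacson,CB}. One step is akin to the absence of locally constructed Killing vectors \cite{Torre}. The property reached in Sec.~3, affine dependence along wave directions, is familiar from compensated compactness \cite{Tartar}.

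Sec.~2 states the classification and applies it to the action (\ref{action}). Sec.~3 works out the consequences of conservation alone, and Sec.~4 completes the proof. Sec.~5 solves the resulting conditions for several nonminimally coupled fields. A local existence lemma is proved in the Appendix.

\section{Removing the ambiguity in the stress-energy tensor}

\subsection{The field equations}

It costs little to consider $N\ge0$ scalars $\phi^A$ with the action
\be\label{gen}
I=\int d^4x\sqrt{-g}\left[\frac{F(\phi)}{2\kappa}R-\frac12\gamma_{AB}(\phi)X^{AB}-V(\phi)\right],\qquad X^{AB}=\nabla^c\phi^A\nabla_c\phi^B ,
\ee
where $F$, $\gamma_{AB}$ and $V$ are real analytic. Write $F_A=\partial F/\partial\phi^A$, $V_A=\partial V/\partial\phi^A$ and
\be
t^{AB}_{ab}=\nabla_{(a}\phi^A\nabla_{b)}\phi^B-\frac12g_{ab}X^{AB},\qquad
\gamma_{ABC}=\partial_{(B}\gamma_{C)A}-\frac12\partial_A\gamma_{BC}.
\ee
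The field equations are
\begin{gather}
FG_{ab}=\kappa\left(\gamma_{AB}t^{AB}_{ab}-Vg_{ab}\right)+\nabla_a\nabla_bF-g_{ab}\Box F,\label{ein}\\
\gamma_{AB}\Box\phi^B+\gamma_{ABC}X^{BC}+\frac{F_A}{2\kappa}R=V_A .\label{kg}
\end{gather}
The trace of eq.~(\ref{ein}) is $FR=\kappa\gamma_{AB}X^{AB}+4\kappa V+3\Box F$. Multiplying eq.~(\ref{kg}) by $F$ and eliminating $FR$ gives
\be\label{red}
\Box\phi^A+C^A_{BC}X^{BC}=W^A ,
\ee
where
\begin{gather}
Z_{AB}=F\gamma_{AB}+\frac{3}{2\kappa}F_AF_B,\qquad Z_{AB}W^B=FV_A-2F_AV,\label{ZW}\\
Z_{AD}C^D_{BC}=F\gamma_{ABC}+\frac12F_A\gamma_{BC}+\frac{3}{2\kappa}F_A\partial_B\partial_CF .\label{C}
\end{gather}
Unless otherwise stated, $\phi$ ranges over a connected open set $\Omega$ on which $F\neq0$ and $\det Z_{AB}\neq0$. Either sign of $F$ is allowed. This includes Brans-Dicke theory with $\omega\ne-3/2$ and, with $\gamma=0$, the scalar form of metric $f(R)$ gravity. The coefficients $C^A_{BC}$ define a torsion-free connection on $\Omega$.

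\subsection{The classification}

Fix a connected coordinate domain. A \emph{local expression of order $n$} is a symmetric array
\be
S^{ab}=S^{ab}(x,g,\phi,\partial g,\partial\phi,\dots,\partial^ng,\partial^n\phi)
\ee
that is smooth for all Lorentzian $g$, all $\phi\in\Omega$ and all values of the derivatives. It need not transform as a tensor. It is \emph{conserved} if $\nabla_aS^{ab}=0$, computed with the usual formula, on every smooth local solution. It obeys the NEC if $S^{ab}\nu_a\nu_b\ge0$ on every such solution for every null $\nu$. Expressions that agree on all solutions are identified.

\begin{theorem}\label{main}
Let $S^{ab}$ be a conserved local expression of any finite order for the theory (\ref{gen}). Exactly one of the following holds.

\emph{(a)} One has
\be\label{form}
S_{ab}=h_{AB}(\phi)\,t^{AB}_{ab}-U(\phi)\,g_{ab},
\ee
where $h_{AB}$ is symmetric and
\be\label{cond}
\partial_Dh_{BC}=h_{BA}C^A_{DC}+h_{CA}C^A_{DB},\qquad \partial_AU=h_{AB}W^B .
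\ee

\emph{(b)} There are a point $x_0$, values of $g$, $\phi$ and $\partial\phi$ at $x_0$, and a null covector $\nu$, such that $S^{ab}\nu_a\nu_b$ at $x_0$ takes every real value on the solutions with these data.

Conversely, eqs.~(\ref{cond}) imply that (\ref{form}) is conserved. A conserved local expression therefore obeys the NEC if and only if it is of type (a) with $h_{AB}$ positive semidefinite. It obeys the weak energy condition if and only if, in addition, $U\ge0$, and it then obeys the dominant energy condition.
\end{theorem}

The proof occupies Secs.~3 and 4. For $N=0$ the theorem says that in vacuum general relativity, with any cosmological constant, the only conserved local expressions obeying the NEC are constant multiples of the metric.

\subsection{A single nonminimally coupled field}

For the action (\ref{action}), elimination of $FR$ gives
\be\label{one}
Z\Box\phi+\frac12Z'\nabla^c\phi\nabla_c\phi=\cU' ,
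\ee
with $Z$ and $\cU$ as in eq.~(\ref{ZU}). No division by $F$ or $Z$ is involved. The divergence of (\ref{Theta}) is $\nabla_a\phi$ times the difference of the two sides of eq.~(\ref{one}). Hence $\Theta_{ab}$ is conserved on all solutions. For $\xi>0$ this includes those reaching the critical values $\pm\phi_c=\pm(\kappa\xi)^{-1/2}$, where $F=0$ and $Z=6\xi$.

Let $\Omega_+$ be the interval on which $Z>0$. It is the whole line if $\xi\le0$ or $\xi\ge1/6$. If $0<\xi<1/6$ it is $|\phi|<\phi_c/\sqrt{1-6\xi}$, which still contains $\pm\phi_c$.

\begin{corollary}\label{single}
For the theory (\ref{action}) with $\phi\in\Omega_+$, the conserved local expressions obeying the NEC are exactly
\be\label{cL}
S_{ab}=c\,\Theta_{ab}-\Lambda g_{ab},
\ee
with constants $c\ge0$ and $\Lambda$. There is one with $c>0$ obeying the weak energy condition, and hence the dominant one, if and only if $\cU$ is bounded below on $\Omega_+$.
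\end{corollary}

\begin{proof}
Here $C=Z'/(2Z)$ and $W=\cU'/Z$. On each subinterval with $F\neq0$, eqs.~(\ref{cond}) give $h=cZ$ and $U=c\,\cU+\Lambda$. It remains to show that the constants agree on the two sides of $\pm\phi_c$, and for this we exhibit a solution that crosses.

For a spatially flat Friedmann metric with scale factor $a(t)$ and $H=\dot a/a$, the scalar equation and the trace of eq.~(\ref{ein}) are equivalent, when $Z\neq0$, to
\be
\begin{split}
Z(\ddot\phi+3H\dot\phi)+\tfrac12Z'\dot\phi^2&=-\cU',\\
6Z(\dot H+2H^2)&=\kappa\left[(6\xi-1)\dot\phi^2+4V-6\xi\phi V'\right].
\end{split}
\ee
This system is regular at $\pm\phi_c$. On its solutions the difference of the two sides of eq.~(\ref{ein}) is isotropic, trace-free and divergence-free, so its time-time component is proportional to $a^{-4}$. It vanishes identically if
$3FH^2+3H\dot F=\kappa(\dot\phi^2/2+V)$ holds initially. At $\phi=\pm\phi_c$ this can be solved for $H$ whenever $\dot\phi\neq0$.

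Continuity of $S_{ab}$ on this solution gives $(c_+-c_-)\Theta_{ab}=(\Lambda_+-\Lambda_-)g_{ab}$ at the crossing. Contraction with a null vector gives $c_+=c_-$, and then $\Lambda_+=\Lambda_-$.
\end{proof}

For $0<\xi<1/6$, Theorem~\ref{main} gives the same form (\ref{cL}), with $c\le0$, on each of the two half-lines where $Z<0$.

\subsection{Discussion}

In the absence of other matter, the three tensors of Ref.~\cite{BF} reduce on solutions to $T^{(I)}_{ab}=T^{(III)}_{ab}=G_{ab}/\kappa$ and $T^{(II)}_{ab}=FG_{ab}/\kappa$. The first two are of type (b) for $\xi\neq0$, because of the term $\nabla_a\nabla_bF$ in eq.~(\ref{ein}). The last obeys the modified law $\nabla^b(T^{(II)}_{ab}/F)=0$. Any law of this kind is covered by the theorem after a rescaling. Table~1 compares the candidates.

Both requirements are needed for uniqueness. The NEC alone is obeyed by $\nabla_a\psi\nabla_b\psi$ for any local scalar $\psi$. Conservation alone leaves a free function, already at second order. Indeed, on solutions $R=r_1(\phi)\nabla^c\phi\nabla_c\phi+r_0(\phi)$ with $r_1=\kappa(1-6\xi)/Z$ and $r_0=\kappa(4V-6\xi\phi V')/Z$. For any $f(\phi)$,
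\be
\nabla^b\left(\nabla_a\nabla_bf-g_{ab}\Box f-fG_{ab}\right)=\tfrac12R\,\nabla_af .
\ee
Adding $h\,t_{ab}-Ug_{ab}$ to the bracket, with $h'=2Ch-r_1f'$ and $U'=hW+r_0f'/2$, gives a conserved tensor.

As an example of Corollary~\ref{single}, the potential $V=m^2\phi^2/2+\lambda\phi^4$ with $m^2\ge0$ gives
\be
\cU=\frac12m^2\phi^2+\left(\lambda+\frac{\kappa\xi m^2}{4}\right)\phi^4 .
\ee
For $\xi\le0$ or $\xi\ge1/6$, a conserved tensor that obeys the weak energy condition and is not a multiple of the metric exists if and only if $4\lambda+\kappa\xi m^2\ge0$. Its energy density is then nonnegative for every observer on every solution. The positivity of $T^{(I)}_{ab}$ noted in Ref.~\cite{BF} for cosmology concerns comoving observers in flat and closed Friedmann universes.

\section{Conservation laws and high frequency waves}

No energy condition is used in this section.

\subsection{Wave directions}

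It is convenient to compute with $\hat g_{ab}=|F|g_{ab}$ and $\hat S^{ab}=|F|^{-3}S^{ab}$. This invertible change of variables preserves the null cones and the order of a local expression. \emph{The hats on $g$ and $S$ are omitted in this section, in Sec.~4.1 and in the Appendix.} The field equations take the standard Einstein frame form \cite{DEF}
\be\label{E}
\begin{split}
E_{ab}&\equiv R_{ab}-\kappa\left(\hat\gamma_{AB}\partial_a\phi^A\partial_b\phi^B+\hat Vg_{ab}\right)=0,\\
E^A&\equiv\Box\phi^A+\hat\Gamma^A_{BC}X^{BC}-\hat\gamma^{AB}\partial_B\hat V=0 ,
\end{split}
\ee
where $\hat\gamma_{AB}=Z_{AB}/F^2$, $\hat\Gamma$ is its Levi-Civita connection, and $\hat V=V/(F|F|)$. The conservation law becomes
\be\label{cons}
\Delta^b\equiv\nabla_aS^{ab}+\tfrac12S^c{}_c\nabla^b\ln|F|
=\partial_aS^{ab}+\mathcal B^b{}_{cd}S^{cd}=0 ,
\ee
where $\mathcal B$ contains at most first derivatives of $u=(g_{ab},\phi^A)$.

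The $n$-jet of $u$ at $x$ consists of $x$ and the derivatives of $u$ of order at most $n$. Let $\cE^n$ be the set of $n$-jets on which $\partial_IE=0$ for all multi-indices with $|I|\le n-2$. There is no condition for $n\le1$. Let $\cG_n$ be the space of pairs $(f_{ab},\varphi^A)$ of homogeneous polynomials of degree $n$ that solve the linearized vacuum equations and $\Box\varphi^A=0$ in the constant metric $g(x)$. We regard an element of $\cG_n$ as an increment of the $n$-th derivatives of $u$.

\begin{lemma}\label{jets}
Every point of $\cE^n$ is the jet of a local analytic solution. For $n\geq1$, $\cE^n$ is a smooth affine bundle over $\cE^{n-1}$ with fibres parallel to $\cG_n$. A smooth function vanishing on $\cE^n$ is locally a linear combination of the $\partial_IE$, $|I|\le n-2$, with smooth coefficients.
\end{lemma}

This is the usual formal integrability of the Einstein equations. A proof is given in the Appendix.

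A \emph{wave} is a pair $(k,e)$, with $k\neq0$ a covector and $e=(e_{ab},e^A)$, of one of two kinds:
\begin{itemize}
\item \emph{gauge}: $k$ is arbitrary, $e_{ab}=k_{(a}\zeta_{b)}$ for some $\zeta$, and $e^A=0$;
\item \emph{radiative}: $k$ is null, $k^ae_{ab}=0$, $e^a{}_a=0$, and $e^A$ is arbitrary.
\end{itemize}
Its \emph{direction of order $n$} is $X=k^{\otimes n}\otimes e\in\cG_n$, corresponding to the polynomial $e\,(k\cdot x)^n/n!$. The symbol $\partial_X$ denotes the derivative along $X$ in a fibre of $\cE^n$.

\begin{lemma}\label{span}
For $n\ge1$, the wave directions span $\cG_n$. For $n=1$, the gauge directions span all increments of $\partial_cg_{ab}$.
\end{lemma}

\begin{proof}
If the linearized Riemann tensor of $f_{ab}$ vanishes, as it always does for $n=1$, then $f_{ab}=\partial_{(a}\zeta_{b)}$ with $\zeta$ homogeneous of degree $n+1$. The powers $(k\cdot x)^{n+1}$ span the polynomials of that degree, so $f_{ab}$ is a sum of gauge waves.

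For the rest, note that the products $o^{\otimes p}\otimes\bar o^{\otimes q}$ of a two-spinor $o$ span, over $\mathbb C$, the totally symmetric spinors of valence $(p,q)$. This is because a polynomial in $o,\bar o$ that vanishes for every $o$ is zero.

For $n\ge2$, the curvature of $f_{ab}$ is determined by the $(n-2)$-th derivative of its Weyl spinor. By the Bianchi identity this derivative is totally symmetric, of valence $(n+2,n-2)$ \cite{Penrose}. The two transverse polarizations with $k=o\bar o$ produce all complex multiples of $o^{\otimes(n+2)}\otimes\bar o^{\otimes(n-2)}$. Subtracting radiative waves therefore removes the curvature. Finally, $\partial^n\varphi^A$ is a real totally symmetric spinor of valence $(n,n)$, hence a real combination of tensors $k^{\otimes n}$ with $k$ null.
\end{proof}

\subsection{Algebraic consequences of conservation}

\begin{lemma}\label{alg}
Let $S^{ab}$ be conserved and of order $n\ge1$, and let $X$ be the direction of order $n$ of a wave $(k,e)$. On $\cE^n$,
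\be\label{trans}
k_a\,\partial_XS^{ab}=0 .
\ee
Moreover $\partial_X^2S^{ab}=0$ for a gauge wave, while for a radiative wave
\be\label{P}
\partial_X^2S^{ab}=P\,k^ak^b .
\ee
Here $P$ is a smooth function of the $n$-jet and of $(k,e)$. It is quadratic in $e$ and homogeneous of degree $2n-2$ in $k$.
\end{lemma}

\begin{proof}
The function $\Delta^b$ vanishes on $\cE^{n+1}$ and is affine in the derivatives of order $n+1$. Adding $k^{\otimes(n+1)}\otimes e$ to these derivatives preserves $\cE^{n+1}$ and changes $\Delta^b$ by $k_a\partial_XS^{ab}$. This proves eq.~(\ref{trans}).

Let $(k_s,e_s)$ be a smooth curve of waves through $(k,e)$, with directions $X_s$. By eq.~(\ref{trans}), both $k$ and $k_s$ annihilate $\partial_{X_s}\partial_XS^{ab}$. So does $(k_s-k)/s$, and the limit $s\to0$ gives $\dot k_a\partial_X^2S^{ab}=0$. For gauge waves $\dot k$ is arbitrary. For radiative waves, Lorentz transformations produce every $\dot k$ orthogonal to $k$, which gives eq.~(\ref{P}). The degrees of $P$ follow from $X=k^{\otimes n}\otimes e$.
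\end{proof}

\subsection{Transport along light rays}

\begin{lemma}\label{transport}
Let $n\ge2$. On any solution, $P$ is constant along each null geodesic with tangent $k^a$ when $k$ and $e$ are parallel transported. The component $e^A$ is transported with $\hat\Gamma$.
\end{lemma}

\begin{proof}
We construct a formal high frequency perturbation and insert it in the second variation of eq.~(\ref{cons}). Only finitely many terms of the series will be used, so convergence is not required.

For a perturbation $v=(f_{ab},\varphi^A)$ of the solution, introduce the gauge function of 't~Hooft and Veltman \cite{tHV},
\be
\chi_b[v]=\nabla^a\left(f_{ab}-\tfrac12g_{ab}f^c{}_c\right)-2\kappa\hat\gamma_{AB}\varphi^A\partial_b\phi^B .
\ee
In this proof primes denote variations. Linearizing eqs.~(\ref{E}) gives
\be\label{lin}
E'_{ab}[v]=-\tfrac12(Lv)_{ab}+\nabla_{(a}\chi_{b)},\qquad E'^A[v]=(Lv)^A-\chi^b\partial_b\phi^A .
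\ee
Here $L$ equals $\cD^c\cD_c$ plus terms without derivatives, and $\cD$ is the connection built from $\nabla$ and $\hat\Gamma$. The Bianchi identity reads
$\nabla^a(E_{ab}-\frac12g_{ab}E^c{}_c)=-\kappa\hat\gamma_{AB}E^A\partial_b\phi^B$.
Its linearization shows that $Lv=0$ implies $L_1\chi=0$, where $L_1$ equals $\Box$ plus terms without derivatives.

Near a point $x_0$ of the geodesic, choose a function $\theta$ with null gradient $k_a=\partial_a\theta$ extending the given $k$. Choose a hypersurface $\mathcal S$ through $x_0$ transverse to the rays. The formal series
\be\label{wkb}
v=e^{i\omega\theta}\sum_{j\ge0}(i\omega)^{-j}a_j
\ee
solves $Lv=0$ if $(2k^c\cD_c+\Box\theta)a_j=-La_{j-1}$, with $a_{-1}=0$. These are ordinary differential equations along the rays, with free data on $\mathcal S$. Extend the given $e$ to a radiative polarization on $\mathcal S$ and parallel transport it. Then take $a_0=\alpha e$, where
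\be\label{amp}
\nabla_a(\alpha^2k^a)=0,\qquad \alpha|_{\mathcal S}=1 .
\ee

One has $\chi[v]=e^{i\omega\theta}\sum_j(i\omega)^{1-j}\chi_j$, with
\[
(\chi_j)_b=k^a(a_j)_{ab}-\tfrac12k_b(a_j)^c{}_c+\chi_b[a_{j-1}].
\]
The coefficient $\chi_0$ vanishes. For $j\ge1$ the data for $a_j$ can be chosen so that $\chi_j=0$ on $\mathcal S$, since trace reversal is invertible and contraction with $k$ maps symmetric tensors onto covectors. The equation $L_1\chi=0$ gives $(2k^c\nabla_c+\Box\theta)\chi_j=-L_1\chi_{j-1}$. By induction every $\chi_j$ vanishes, so $E'[v]=0$ as a formal series.

Now truncate (\ref{wkb}) after $j=2n$. Then $e^{-i\omega\theta}E'[v]$ is a Laurent polynomial in $\omega$ of degree at most $1-2n$.

By Lemma~\ref{jets}, there is an identity
\be\label{off}
\partial_aS^{ab}+\mathcal B^b{}_{cd}S^{cd}=\sum_{|I|\le n-1}\mathcal M^{bI}\cdot\partial_IE ,
\ee
valid for all fields whose $(n+1)$-jet is near that of the solution at $x_0$. Take its second variation at the solution, extend it complex bilinearly, and evaluate it on the pair $(v,\bar v)$. The exponentials cancel. Each term is then a Laurent polynomial in $\omega$ with smooth coefficients, and differentiating such a polynomial in $x$ does not raise its degree.

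On the right, $E''[v,\bar v]$ has degree at most 2, because each term of $E$ contains at most two derivatives in total. The cross terms $\mathcal M'[v]\,\partial_IE'[\bar v]$ have degree at most $(n+1)+(n-1)+(1-2n)=1$. The terms $\mathcal M''\partial_IE$ vanish on the solution.

On the left, the terms containing $\mathcal B'$ or $\mathcal B''$ have degree at most $n+1$, while
\be
S''^{ab}[v,\bar v]=\omega^{2n}\alpha^2P\,k^ak^b+\mbox{lower powers of }\omega .
\ee
Since $2n>n+1>2$ and $k$ is null, the coefficient of $\omega^{2n}$ in eq.~(\ref{off}) gives
\be
\nabla_a\left(\alpha^2P\,k^ak^b\right)=0 .
\ee
Together with $k^a\nabla_ak^b=0$ and eq.~(\ref{amp}), this yields $k^a\partial_aP=0$.
\end{proof}

\subsection{Absence of local constants of motion}

Lemma~\ref{transport} would provide every solution with a constant of null geodesic motion built locally from the fields. This is possible only if the constant is zero.

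\begin{lemma}\label{affine}
If $S^{ab}$ is conserved and of order $n\ge2$, then $\partial_X^2S^{ab}=0$ on $\cE^n$ for every wave direction $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{alg} it suffices to show that $P=0$. In coordinates, Lemma~\ref{transport} reads
\be\label{Pdot}
k^aD_aP+\dot k\cdot\frac{\partial P}{\partial k}+\dot e\cdot\frac{\partial P}{\partial e}=0 ,
\ee
where $P$ is extended smoothly to all nearby arguments and $D_a$ is the total derivative at fixed components of $k$ and $e$. The rates $\dot k$ and $\dot e$ given by parallel transport involve only the 1-jet of $u$.

Suppose that $P$ depends on $u$ only through its $m$-jet, with $1\le m\le n$. Then eq.~(\ref{Pdot}) holds on $\cE^{m+1}$. Let $(\tilde k,\tilde e)$ be any wave, with direction $Y$ of order $m$. Adding $\tilde k^{\otimes(m+1)}\otimes\tilde e$ to the derivatives of order $m+1$ changes the left side by $(k^a\tilde k_a)\,\partial_YP$. Hence $\partial_YP=0$ when $k^a\tilde k_a\neq0$, and by continuity for all waves. By Lemma~\ref{span}, $P$ depends only on the $(m-1)$-jet. Descending from $m=n$, one finds $P=P(x,g,\phi;k,e)$.

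Choose a null covector $l$ with $k^al_a=1$. Compare two solutions having the same $g$ and $\phi$ at $x_0$, and $\partial\phi=0$ there. Let the first have $\partial_cg_{ab}=0$ and the second $\partial_cg_{ab}=2k_cl_al_b$. In both cases $k^c\partial_cg_{ab}=0$, so the first term of eq.~(\ref{Pdot}) is the same. For the first solution $\dot k=\dot e=0$, so this term vanishes. For the second, parallel transport of a covector $w$ is the boost
\be
\dot w_b=k^a\Gamma^c_{ab}w_c=k_b\,(l^cw_c)-l_b\,(k^cw_c).
\ee
Thus $\dot k=k$, while covectors orthogonal to $k$ and $l$ are unchanged, as is $e^A$.

A radiative $e_{ab}$ is built from $k$ and these orthogonal covectors. The map $\beta:e\mapsto\dot e$ on radiative polarizations is therefore diagonalizable, with eigenvalues $0$, $1$ and $2$. Regarding $P$ as a symmetric bilinear form in $e$, eq.~(\ref{Pdot}) becomes
$(2n-2)P(e,e)+2P(e,\beta e)=0$. For eigenvectors $e_i,e_j$ with eigenvalues $i,j$, polarization gives
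\be
(2n-2+i+j)\,P(e_i,e_j)=0 .
\ee
The factor is positive for $n\ge2$, so $P=0$.
\end{proof}

\section{Unbounded negative energies}

We now assume that alternative (b) of Theorem~\ref{main} fails, and prove (a).

\subsection{Removing the higher derivatives}

Let $S^{ab}$ have order $n\ge2$. A line in a wave direction $X$ lies entirely in a fibre of $\cE^n$, and each of its points is realized by a solution. By Lemma~\ref{affine}, $S^{ab}\nu_a\nu_b$ is an affine function on this line. A nonconstant affine function takes every real value, which would give (b). Hence $\partial_XS^{ab}\nu_a\nu_b=0$ for all null $\nu$, and so $\partial_XS^{ab}$ is a multiple of $g^{ab}$. By eq.~(\ref{trans}) the multiple is zero.

Lemma~\ref{span} now shows that $S^{ab}$ is constant on the fibres of $\cE^n$. It defines a smooth function on the closed submanifold $\cE^{n-1}$, and so agrees on solutions with an expression of order $n-1$. Repeating the argument, we reach $n=1$.

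At order 1, Lemma~\ref{alg} still makes $S^{ab}$ affine along gauge directions, which leave $g$, $\phi$ and $\partial\phi$ fixed. The same argument and Lemma~\ref{span} show that $S^{ab}$ does not depend on $\partial g$. Returning to the Jordan frame variables,
\be
S^{ab}=S^{ab}(x,g,\phi,p),\qquad p^A_a=\partial_a\phi^A .
\ee

\subsection{Dependence on the gradients}

Let $Y_A^{abc}=\partial S^{ab}/\partial p^A_c$. Eq.~(\ref{trans}), applied to radiative waves with $e_{ab}=0$, gives $k_ak_cY_A^{abc}=0$ for null $k$. Therefore $Y_A^{abc}+Y_A^{cba}=2g^{ac}w_A^b$ for some $w_A^b$. An array that is symmetric in $a,b$ and antisymmetric in $a,c$ vanishes, so the only solution is
\be\label{Y}
Y_A^{abc}=g^{ac}w_A^b+g^{bc}w_A^a-g^{ab}w_A^c .
\ee
For any covector $z$, the function $(S^{ab}-\frac12g^{ab}S^d{}_d)z_az_b$ then has $p^A_c$-derivative $2z^cz_bw^b_A$. Equality of its mixed derivatives gives
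\be
z^c\,z_b\frac{\partial w_A^b}{\partial p^B_d}=z^d\,z_b\frac{\partial w_B^b}{\partial p^A_c}.
\ee
Every $z$ is thus an eigenvector of the matrix $\partial w_A/\partial p^B$. It follows that $\partial w^b_A/\partial p^B_d=h_{AB}g^{bd}$, with $h_{AB}$ symmetric. One more differentiation gives
$z^d\,\partial h_{AB}/\partial p^C_e=z^e\,\partial h_{AC}/\partial p^B_d$ for all $z$. The vector $\partial h_{AB}/\partial p^C$ is then parallel to every $z$, so it vanishes. Integrating eq.~(\ref{Y}),
\be\label{quad}
S^{ab}=h_{AB}\,t^{AB\,ab}+\left(2p^{A(a}y_A^{b)}-g^{ab}p^A_cy_A^c\right)+S_0^{ab},
\ee
where $h_{AB}$, $y_A^a$ and $S_0^{ab}$ depend only on $x$, $g$ and $\phi$.

\subsection{Covariance and the remaining conditions}

By eq.~(\ref{Y}), $Y_A^{abc}\nabla_a\nabla_c\phi^A=w^b_A\Box\phi^A$. Using eq.~(\ref{red}), the conservation law becomes
\be\label{last}
\frac{\partial S^{ab}}{\partial x^a}+p^A_a\frac{\partial S^{ab}}{\partial\phi^A}
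+w_A^b\left(W^A-C^A_{BC}X^{BC}\right)+\Gamma^e_{ac}K^{abc}{}_e=0,
\ee
where
\be
K^{abc}{}_e=2g_{ed}\frac{\partial S^{ab}}{\partial g_{cd}}+p^A_eY_A^{abc}+\delta^a_eS^{cb}+\delta^b_eS^{ac}.
\ee
The Christoffel symbols at a point are arbitrary by Lemma~\ref{jets}, and occur only in the last term of eq.~(\ref{last}). Hence $K$ is antisymmetric in $a,c$. It is also symmetric in $a,b$, so $K=0$.

The equation $K=0$ is the infinitesimal statement that, at fixed $x$ and $\phi$, $S^{ab}$ transforms as a tensor under the connected group $GL^+(4,\mathbb R)$ acting on $g$ and $p$. The same then holds for each coefficient in eq.~(\ref{quad}). This group acts transitively on Lorentzian forms. The proper Lorentz group leaves invariant no nonzero vector, and no symmetric tensor other than multiples of the metric. Therefore $y_A=0$, $h_{AB}=h_{AB}(x,\phi)$ and $S_0^{ab}=-U(x,\phi)g^{ab}$.

Eq.~(\ref{last}) now reduces to
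\be\label{poly}
-g^{ab}\frac{\partial U}{\partial x^a}+\left(h_{AB}W^B-\partial_AU\right)p^{Ab}
+\frac{\partial h_{AB}}{\partial x^a}\,t^{AB\,ab}+Q_{DBC}\,p^{Db}X^{BC}=0,
\ee
with $Q_{DBC}=\partial_{(B}h_{C)D}-\frac12\partial_Dh_{BC}-h_{DA}C^A_{BC}$. The four terms have degrees $0,1,2,3$ in $p$ and vanish separately.

The first term shows that $U$ is independent of $x$, and the second gives the second of eqs.~(\ref{cond}). In the third, put $p^A=r^Ak$ with $k$ an arbitrary null covector; this shows that $h_{AB}$ is independent of $x$. In the fourth, put $p^A=r^Ak+s^Az$ with $z$ a unit spacelike covector orthogonal to $k$. The coefficient of $k^b$ is $Q_{DBC}r^Ds^Bs^C$, so $Q=0$. By the usual Christoffel manipulation, $Q=0$ is equivalent to the first of eqs.~(\ref{cond}). This proves (a), and eq.~(\ref{poly}) also proves the converse.

An expression of type (a) is determined by $g$, $\phi$ and $\partial\phi$, so it is not of type (b). For it,
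$S^{ab}\nu_a\nu_b=h_{AB}(\nu^ap_a^A)(\nu^bp^B_b)$. Since $p$ is arbitrary, the NEC holds exactly when $h\ge0$. The weak energy condition implies the NEC and, at $p=0$, also $U\ge0$. Conversely, suppose $h\ge0$ and $U\ge0$. Diagonalizing $h$ at a point expresses $S_{ab}$ as a sum of canonical massless scalar tensors and a nonnegative vacuum energy, each of which obeys the dominant energy condition. The proof of Theorem~\ref{main} is complete.\hfill$\Box$

\section{NMC with several fields}

Take $\gamma_{AB}=\delta_{AB}$ and $F=1-\kappa\sum_A\xi_A(\phi^A)^2$. In matrix notation, set
\be
\Xi=\mathrm{diag}(\xi_A),\qquad M=1-6\Xi=\mathrm{diag}(m_A),\qquad Z=1-\kappa\,\Xi\phi\cdot M\phi .
\ee
Let $\Omega$ be the component of $\{FZ\neq0\}$ containing $\phi=0$, and let $dV$ denote the gradient in field space. Eqs.~(\ref{ZW}) and (\ref{C}) give
\be
C^A_{BC}=-\frac{\kappa}{Z}(\Xi\phi)^AM_{BC},\qquad
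W=dV+\frac{\kappa}{Z}\left(4V-6\,\Xi\phi\cdot dV\right)\Xi\phi .
\ee

\begin{corollary}\label{many}
The solutions of the first of eqs.~(\ref{cond}) on $\Omega$ are the following.

\emph{(i)} If every $\xi_A=1/6$, then $h$ is any constant symmetric matrix.

\emph{(ii)} If some $\xi_A=0$, then $h$ is any constant symmetric matrix with $\Xi h=0$.

\emph{(iii)} In all other cases $h$ is a constant multiple of
\be
h_*=6-\Xi^{-1}+\kappa\,(M\phi)(M\phi)^T .
\ee
In case (iii), a conserved local expression that obeys the NEC and is not a multiple of the metric exists if and only if no two of the numbers $6-1/\xi_A$ have opposite signs and
\be\label{grad}
(6-\Xi^{-1})\,dV+\kappa\left(\phi\cdot dV-4V\right)M\phi
\ee
is a gradient on $\Omega$.
\end{corollary}

\begin{proof}
The equation to solve is
\be\label{par}
\partial_Dh_{BC}=-\frac\kappa Z\left[(h\Xi\phi)_BM_{DC}+(h\Xi\phi)_CM_{DB}\right].
\ee
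It says that $h$ is parallel, so $h$ and its signature are determined by $h_0=h(0)$. If $M=0$, (i) follows at once. Otherwise, differentiate eq.~(\ref{par}) at $\phi=0$ and contract the indices of $h$ with an arbitrary vector $y$. Symmetry of the second derivatives gives, with no summation,
\be\label{wedge}
m_Ay_A\,(\Xi h_0y)_B=m_By_B\,(\Xi h_0y)_A .
\ee

Fix $A$ with $m_A\neq0$, put $\mu=\xi_A(h_0)_{AA}/m_A$, and let $B\neq A$. By eq.~(\ref{wedge}), $(\Xi h_0y)_B$ is a multiple of $y_B$, and the coefficient of $y_Ay_B$ shows that it equals $\mu m_By_B$. The coefficient of $y_B^2$ gives $m_B\xi_A(h_0)_{AB}=0$. If $m_B=0$, then $\xi_B=1/6$, and the row just found gives $(h_0)_{BA}=0$. In either case $\xi_A(h_0)_{AB}=0$. Thus $\Xi h_0=\mu M$.

If some coupling vanishes, the corresponding row forces $\mu=0$, and the constant matrix $h_0$ solves eq.~(\ref{par}). This is (ii). Otherwise $h_0=-\mu(6-\Xi^{-1})$. Since $h_*\Xi\phi=-ZM\phi$, the matrix $h_*$ solves eq.~(\ref{par}), which proves (iii). The same identity shows that $h_*W$ equals (\ref{grad}), and the last statement follows from Theorem~\ref{main}.
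\end{proof}

For equal couplings and an $O(N)$-invariant potential, as for an ungauged Higgs doublet, both conditions in (iii) hold. For $\xi\neq0,1/6$ the tensor is again unique up to two constants:
\be
\Theta_{ab}=\left[\delta_{AB}+\kappa\xi(6\xi-1)\phi_A\phi_B\right]t^{AB}_{ab}-\cU(|\phi|)\,g_{ab}.
\ee
By contrast, two fields with $0<\xi_1<1/6<\xi_2$ admit only multiples of the metric, whatever the potential.

Case (ii) describes NMC in the presence of ordinary matter modelled by minimally coupled scalars. There $h$ annihilates the nonminimal directions, and so does $dU=hW$. A conserved tensor obeying the NEC then contains the ordinary matter only, and assigns no energy to the nonminimally coupled fields.

The exchange responsible for this can be seen for any matter that couples to $g_{ab}$ but not to $\phi$. Adding its tensor $T^{(m)}_{ab}$, with trace $T^{(m)}$, to the derivation of eq.~(\ref{one}) gives
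\be
\nabla^b\Theta_{ab}=\tfrac12\,T^{(m)}\nabla_aF .
\ee
In particular, $\Theta_{ab}$ remains conserved in the presence of radiation or of Maxwell fields.

\section{Discussion and conclusions}

Covariant conservation and the NEC select a single stress-energy tensor for a nonminimally coupled scalar field, up to normalization and a cosmological term. It is none of the three compared in Ref.~\cite{BF}, and it does not require abandoning the Jordan frame metric. Theorem~\ref{main} can equally be applied to the Einstein frame action, where it selects the usual tensor of that frame. The one remaining choice is the metric with respect to which conservation is demanded.

The theorem also separates this question from the localization of gravitational energy. A conserved tensor obeying the NEC contains no derivative of the metric, at any order, so it cannot describe the energy of gravitational waves. This does not prevent a positive, conserved local tensor for the scalar alone. What does prevent it is the demand that the tensor be the source of $G_{ab}$, or the presence of a minimally coupled scalar as matter.

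Since $\Theta_{ab}$ is not the source of the Einstein tensor, its positivity does not imply the focusing of light rays. The wormholes of Ref.~\cite{BV} remain solutions, and for $\xi\ge1/6$ and $V=0$ the tensor $\Theta_{ab}$, with $\cU=0$, obeys the dominant energy condition throughout them.

The classification concerns pointwise conditions and expressions that are smooth for all values of the derivatives. It does not cover averaged conditions, nonlocal quantities, or expressions that are singular for some field configurations. Uniqueness in the presence of fluids or gauge fields has not been addressed.

\section*{Appendix: solutions with prescribed derivatives}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

We prove Lemma~\ref{jets}. Consider an analytic Cauchy-Kovalevskaya system $\partial_z^{m_j}w_j=\mathcal F_j$, in which $\mathcal F_j$ contains derivatives of $w_i$ of total order at most $m_i$ and of order less than $m_i$ in $z$. Suppose that an analytic $w^0$ satisfies it up to errors O$(|x|^r)$. The recursion for the Taylor coefficients shows that the exact solution with the same Cauchy data obeys
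\be\label{CK}
w_j-w_j^0=\mathrm O(|x|^{r+m_j}).
\ee

Given a point of $\cE^n$ over $x=0$, with $n\ge1$, let $u_0$ be a polynomial with that jet. Then $E[u_0]=\mathrm O(|x|^{n-1})$. Pass to analytic Gaussian coordinates for its metric, in which $ds^2=-dt^2+q_{ij}dx^idx^j$. By covariance it suffices to find a solution with $u-u_0=\mathrm O(|x|^{n+1})$ in these coordinates.

First we correct the data at $t=0$. Let $\pi^{ij}=K^{ij}-Kq^{ij}$, where $K_{ij}$ is the extrinsic curvature. Replace $q_{ij}$ by $e^{2\sigma}q_{ij}$ and regard $\sigma$ and the three components $\pi^{i3}$ as unknowns. Keep the other components of $\pi^{ij}$ and the scalar data fixed. The Hamiltonian constraint can be solved for $\partial_3^2\sigma$, and the momentum constraints for $\partial_3\pi^{i3}$. This is a system of the above type. Take Cauchy data on $x^3=0$ from $u_0$. By eq.~(\ref{CK}), the exact solution has $\sigma=\mathrm O(|x|^{n+1})$ and changes $\pi^{ij}$ by O$(|x|^n)$.

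Denote the resulting changes in $u$ and $\partial_tu$ at $t=0$ by $\delta u$ and $\delta\dot u$. The field $u_1=u_0+\delta u+t\,\delta\dot u$ has the same $n$-jet as $u_0$ and satisfies the constraints at $t=0$.

Next, $E_{ij}=0$ and $E^A=0$ form a second order Cauchy-Kovalevskaya system in $t$ for $(q_{ij},\phi^A)$. By eq.~(\ref{CK}), its solution with the data of $u_1$ has the prescribed $n$-jet. The Bianchi identity is then a linear homogeneous first order Cauchy-Kovalevskaya system for the components $E_{0a}$, with zero data. These components vanish, and $u$ solves all the field equations.

In particular $\cE^n\to\cE^{n-1}$ is onto. Its fibre is the solution set of a consistent inhomogeneous linear system for the $n$-th derivatives, whose homogeneous part defines $\cG_n$. That part depends only on $g$. It has constant rank, since all Lorentzian forms are linearly equivalent. Hence $\cE^n$ is a smooth affine bundle over $\cE^{n-1}$.

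Finally, choose locally a maximal independent set of equations at each order. This exhibits $\cE^n$ as the zero set of some of the $\partial_IE$, with independent differentials. Using these functions as part of a coordinate system, the last assertion of the lemma follows from Taylor's formula with integral remainder.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
tensor & conserved & NEC & defined at $\pm\phi_c$\\
\hline
$T^{(I)}_{ab}$ \cite{CCJ,BF} & yes & no & yes\\
$T^{(II)}_{ab}$ \cite{BF} & no & no & yes\\
$T^{(III)}_{ab}$ \cite{BF} & yes & no & no\\
$(Z/F)\,t_{ab}-Vg_{ab}$ \cite{SS} & no & where $Z/F\ge0$ & no\\
$\Theta_{ab}=Z\,t_{ab}-\cU g_{ab}$ & yes & where $Z\ge0$ & yes\\
\hline
\end{tabular}
\caption{Candidate tensors for the theory (\ref{action}), with $\xi\neq0$ and no other matter. Conservation refers to the Jordan frame metric.}
\end{table}

\end{document}
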